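\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\shm}{\textsc{SHM}}
\newcommand{\cacq}{\textsc{CA-CQ}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Near-Feasible\\ Stable Hypergraph Matchings Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Cs\'aji's theorem on near-feasible stable matchings. It states that a hypergraph whose edges have at most $\ell$ vertices admits a stable matching after each capacity is changed by at most $\ell-1$, in such a way that the total capacity does not fall and grows by at most $\ell-1$. Given a stable fractional matching, the solution can be computed in polynomial time.

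Our rounding follows one rule: while $k\ge 2$ coordinates are fractional, preserve the total load and the loads of the $k-2$ vertices of largest fractional degree. A step is always possible, since there are fewer equations than unknowns, and one double count bounds the error. The proof needs no linear programming, polyhedral theory or credit redistribution. Beyond elementary linear algebra, it uses only Brouwer's fixed point theorem.
\end{abstract}

\section{Introduction and Related Work}

Stability is the standard requirement in markets where agents form partnerships according to their preferences. \citet{gale1962} showed that it can always be achieved in two-sided markets. When a contract may involve any group of agents, the market is described by a hypergraph, and a stable matching need not exist. A stable \emph{fractional} matching always does. \citet{aharoni2003} derived this from the lemma of \citet{scarf1967}, and \citet{biro2016} extended it to agents with capacities. Computing such a fractional matching is PPAD-hard \citep{kintali2013}.

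Working on resident allocation with couples, \citet{nguyen2018} showed that a stable fractional solution can be rounded to an integral one that is stable for slightly different capacities. \citet{csaji2025} carried out this plan for hypergraphs with edges of size at most $\ell$. His main theorem, which is Theorem~\ref{thm:main} below, bounds the change in each capacity and the increase in their sum by $\ell-1$. The same paper has companion results on college admissions and on multicommodity flows.

The rounding method goes back to \citet{beck1981}, whose argument gives the bound for individual vertices. With $k$ fractional variables, at most $k-1$ vertices lie in more than $\ell$ fractional edges, so the solution can be moved without changing their loads. The difficulty is the sum of the capacities, which may contribute a $k$-th equation. Cs\'aji handles it by solving a sequence of linear programs and deleting constraints according to two rules. He then shows by contradiction that some rule always applies. This uses total unimodularity, the rank characterization of extreme points and a redistribution of credits. It distinguishes cases by which rows survive, and by whether there are exactly $\ell+1$ fractional variables or more.

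For graphs, \citet{glitznermanlove2025} and \citet{glitzner2026} obtain near-feasible solutions combinatorially, by methods that are specific to $\ell=2$. In other models, \citet{cembrano2025} prove a general rounding theorem with an aggregate bound, and \citet{wu2026} sharpen the aggregate bound for couples. Both use iterative rounding with constraint deletion. We know of no earlier proof of the full hypergraph theorem besides Cs\'aji's.

\subsection{Contributions}

We prove Cs\'aji's theorem in full: with ties, arbitrary capacities, both bounds and the running time guarantee. As in the earlier work, we round a stable fractional matching.

\begin{itemize}
\item \emph{A rounding rule that cannot get stuck.} We impose at most $k-1$ equations on $k$ unknowns, so termination is immediate. The aggregate equation then helps in the analysis. Since the total is preserved, a step that changes the load of one vertex also changes the load of a second one. Counting this second vertex gives the strict inequality~\eqref{eq:count}, which replaces the polyhedral argument and all of its cases. This is the new part of the proof.

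\item \emph{Shorter preparations.} One slack coordinate per vertex replaces Cs\'aji's dummy edges, and the new capacities are simply the loads of the rounded vector. To keep the proof self-contained, we also derive the known existence of stable fractional matchings in one paragraph, without Scarf's lemma.
\end{itemize}

Several ingredients are borrowed. Moving in the kernel of a linear system until a variable becomes integral is the method of Beck and Fiala, and holding the largest rows fixed is a familiar device in discrepancy theory \citep[for background, see][]{bansal2026}. Lemma~\ref{lem:stable} is an observation of \citet{nguyen2018} and \citet{csaji2025}, reproved in our notation. Describing stable outcomes by market-clearing cutoffs, as we do in Lemma~\ref{lem:fractional}, is standard in two-sided markets \citep{azevedo2016}.

Section~\ref{sec:cacq} recovers the companion theorem on college admissions in the same notation. We do not treat the result on flows, which rests on a separate argument.

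\section{Preliminaries}

We follow the model of \citet{csaji2025} and write $\mathbb{Z}_+$ for the nonnegative integers.

\medskip\noindent
\textbf{Hypergraphs and Matchings.}
Let $(V,\EE)$ be a finite hypergraph with nonempty edges and capacities $q:V\to\mathbb{Z}_+$. For $M:\EE\to[0,1]$, put $|M(v)|=\sum_{e\ni v}M(e)$. We call $M$ a \emph{fractional matching} if $|M(v)|\le q(v)$ for all $v$, and a \emph{matching} if in addition all its values are $0$ or $1$. A vertex $v$ with $|M(v)|=q(v)$ is \emph{saturated}.

\medskip\noindent
\textbf{Roundings.}
A \emph{rounding} of a real vector $x$ is an integer vector $y$ with $\lfloor x\rfloor\le y\le\lceil x\rceil$ coordinatewise. It keeps the integral coordinates of $x$ and changes each of the others, which we call \emph{fractional}, by less than $1$.

\subsection{Stable Hypergraph Matching}

In an instance of \textsc{Stable Hypergraph Matching} (\shm), each vertex $v$ also ranks the edges containing it, possibly with ties. We write $f\prec_v e$ if $v$ strictly prefers $e$ to $f$.

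\begin{definition}
An edge $e$ with $M(e)<1$ \emph{blocks} a fractional matching $M$ if each $v\in e$ is unsaturated or has an edge $f\prec_v e$ with $M(f)>0$. If there is no such edge, $M$ is \emph{stable}.
\end{definition}

Thus $M$ is stable exactly when every edge $e$ with $M(e)<1$ contains a vertex $v$ such that
\begin{equation}\label{eq:stable}
v\text{ is saturated}\quad\text{and}\quad M(f)=0\text{ for all }f\prec_v e.
\end{equation}

\subsection{College Admission with Common Quotas}

This model, \cacq, is needed only in Section~\ref{sec:cacq}. Each student weakly ranks her acceptable colleges. There are sets of colleges $C_1,\dots,C_N$, including all singletons, and each set $C_j$ has a quota $q(C_j)\in\mathbb{Z}_+$ and a weak ranking of the students. A matching sends each student to at most one acceptable college, and at most $q(C_j)$ students into each $C_j$.

\begin{definition}
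An acceptable pair of a student $s$ and a college $c$ \emph{blocks} a matching if $s$ is unassigned or strictly prefers $c$ to her college, and each $C_j\ni c$ has a free seat or holds a student whom it ranks strictly below $s$. A matching without such a pair is \emph{stable}.
\end{definition}

\subsection{Brouwer's Theorem}

\begin{theorem}[Brouwer]
Every continuous map from a nonempty compact convex subset of $\mathbb{R}^n$ to itself has a fixed point.
\end{theorem}

\section{Near-feasible Stable Hypergraph Matchings}

Fix an instance of \shm\ and an integer $\ell\ge1$ such that $|e|\le\ell$ for all $e\in\EE$.

\subsection{Preparations}

We first obtain the fractional solution that will be rounded.

\begin{lemma}[\citealp{aharoni2003,biro2016}]\label{lem:fractional}
There is a stable fractional matching.
\end{lemma}

\begin{proof}
Number the $n_v$ edges at each vertex $v$ as $0,\dots,n_v-1$ from best to worst, with tied edges in any order, and let $r_v(e)$ be the number of $e$. Write $[t]_a^b$ for the point of $[a,b]$ nearest to $t$. For a vector of cutoffs $p\in\prod_{v}[0,n_v]$, define
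\[
M_p(e)=\Big[\min_{v\in e}\big(p_v-r_v(e)\big)\Big]_0^1,
\qquad
\Phi(p)_v=\Big[p_v+q(v)-|M_p(v)|\Big]_0^{n_v}.
\]
By Brouwer's theorem, $\Phi$ has a fixed point $p$. If $|M_p(v)|>q(v)$, then $\Phi(p)_v=p_v$ forces $p_v=0$ and hence $|M_p(v)|=0$, which is impossible. So $M_p$ is a fractional matching. If $M_p(e)<1$, then some $v\in e$ has $p_v<r_v(e)+1\le n_v$. This vertex is saturated, as otherwise $\Phi(p)_v>p_v$. Every $f\prec_v e$ has $r_v(f)\ge r_v(e)+1>p_v$, so $M_p(f)=0$. Thus \eqref{eq:stable} holds.
\end{proof}

Next, we record unused capacity. For each vertex $v$, introduce a new \emph{slack edge} $o_v$ whose only vertex is $v$, and let $\EE^+$ consist of $\EE$ and the slack edges. For $x\in\mathbb{R}^{\EE^+}$, the \emph{load} of $v$ and the \emph{total load} are
\[
x(v)=\sum_{e\in\EE^+:\,v\in e}x[e],
\qquad
x(V)=\sum_{v\in V}x(v)=\sum_{e\in\EE^+}|e|\,x[e].
\]
The \emph{extension} of a fractional matching $M$ is the vector $x\ge0$ that agrees with $M$ on $\EE$ and has $x[o_v]=q(v)-|M(v)|$, which may exceed $1$. It satisfies $x(v)=q(v)$ for every $v$.

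\subsection{The Rounding Algorithm}

Stability places no restriction on how we round.

\begin{lemma}\label{lem:stable}
Let $x$ be the extension of a stable fractional matching, and let $y$ be any rounding of $x$. Then the restriction of $y$ to $\EE$ is a stable matching for the capacities $q'(v)=y(v)$.
\end{lemma}

\begin{proof}
The restriction has values in $\{0,1\}$ and leaves $y[o_v]\ge0$ units of $q'(v)$ unused, so it is a matching. If $e\in\EE$ has $y[e]=0$, then $x[e]<1$. By \eqref{eq:stable}, some $v\in e$ has $x[o_v]=0$ and $x[f]=0$ for all $f\prec_v e$. These coordinates are also zero in $y$, so $v$ still satisfies \eqref{eq:stable}.
\end{proof}

It remains to find a rounding that changes the loads only slightly. Algorithm~\ref{alg:round} does this.

\begin{algorithm}[ht]
\SetAlgoNoLine
\DontPrintSemicolon
\KwIn{A vector $x\in\mathbb{R}^{\EE^+}$.}
\KwOut{A rounding of $x$.}
\While{the set $F=\{e\in\EE^+: x[e]\notin\mathbb{Z}\}$ has size $k\ge2$}{
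Let $P$ consist of the $\min\{k-2,|V|\}$ vertices that lie in the most edges of $F$, with ties broken arbitrarily.\;
Find $h\ne0$, zero outside $F$, with $h(V)=0$ and $h(u)=0$ for all $u\in P$.\;
Replace $x$ by $x+th$, for the least $t>0$ that makes a coordinate in $F$ integral.\;
}
Return $\lceil x\rceil$.\;
\caption{Rounding for \shm}
\label{alg:round}
\end{algorithm}

The vector $h$ exists because its $k$ unknowns are subject to at most $k-1$ homogeneous linear equations. Each iteration shrinks $F$, so the algorithm terminates.

\begin{lemma}\label{lem:round}
On input $x$, Algorithm~\ref{alg:round} returns a rounding $y$ of $x$ with
\[
|y(v)-x(v)|<\ell\quad\text{for all }v\in V,
\qquad\text{and}\qquad
0\le y(V)-x(V)<\ell.
\]
\end{lemma}

\begin{proof}
We use induction on $k=|F|$. Let $d(v)\le k$ be the number of edges of $F$ that contain $v$. If $d(v)\le\ell$, then \emph{every} rounding of $x$ satisfies the bound at $v$. For $k\le1$, the algorithm raises at most one coordinate, by less than $1$, and both bounds hold.

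Let $k\ge2$, and let $x'=x+th$ be the result of the first iteration. By induction, the lemma holds for $x'$ and $y$. Since $\lfloor x\rfloor\le x'\le\lceil x\rceil$, the vector $y$ is also a rounding of $x$. The bound on the total carries over from $x'$ to $x$ because $h(V)=0$. So does the bound at each vertex $v$ with $h(v)=0$.

Suppose that $h(v)\ne0$. As $h(V)=0$, there is a second vertex $w$ with $h(w)\ne0$, and hence $d(w)\ge1$. Neither $v$ nor $w$ is in $P$, so $P$ consists of $k-2$ further vertices $u$, each with $d(u)\ge d(v)$. Counting the incidences between $F$ and $V$ gives
\begin{equation}\label{eq:count}
k\ell\;\ge\;(k-1)\,d(v)+d(w)\;>\;(k-1)\,d(v)\;\ge\;k\,\big(d(v)-1\big),
\end{equation}
where the last step uses $d(v)\le k$. Hence $d(v)\le\ell$, and the bound at $v$ holds.
\end{proof}

\begin{theorem}[\citealp{csaji2025}]\label{thm:main}
Every instance of \shm\ with edges of size at most $\ell$ has capacities $q':V\to\mathbb{Z}_+$ and a matching that is stable for $q'$, such that
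\[
|q'(v)-q(v)|\le\ell-1\quad\text{for all }v\in V,
\qquad
\sum_{v\in V}q(v)\le\sum_{v\in V}q'(v)\le\sum_{v\in V}q(v)+\ell-1.
\]
Both can be computed in polynomial time from any rational stable fractional matching, and in particular from the dominating point found by Scarf's algorithm.
\end{theorem}

\begin{proof}
Let $x$ be the extension of a stable fractional matching, which exists by Lemma~\ref{lem:fractional}. Let $y$ be the output of Algorithm~\ref{alg:round} on $x$, and put $q'(v)=y(v)$. Lemma~\ref{lem:stable} provides the stable matching. The differences $y(v)-x(v)=q'(v)-q(v)$ are integers, so the strict inequalities of Lemma~\ref{lem:round} give the stated bounds.

There are at most $|\EE|+|V|$ iterations. In each, the equations for $h$ have coefficients in $\{0,\dots,|V|\}$, so Gaussian elimination finds an integral $h$ in time polynomial in $|\EE|+|V|$. If $e$ is a coordinate that becomes integral and $D$ is a common denominator of the current vector, then $D\cdot|h[e]|$ is a common denominator of the next one. The coordinates stay between their initial floors and ceilings, so all numbers have polynomial length.

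Finally, in a dominating point of Scarf's algorithm, each edge $e$ by definition has value $1$ or contains a saturated vertex that uses no edge worse than $e$. This is \eqref{eq:stable}. It remains true when broken ties are restored. It also remains true when the last-ranked dummy edges of \citet{csaji2025} are discarded, since a vertex satisfying \eqref{eq:stable} for an original edge uses none of them.
\end{proof}

For graphs, a stable fractional matching can be found in polynomial time; see \citet{tan1991} and, for general capacities, \citet{glitznermanlove2025}. The case $\ell=2$ therefore also gives Cs\'aji's polynomial-time result for the Stable Fixtures problem.

We remark that two variants need no further argument. If the last fractional coordinate is rounded to a nearest integer, the total capacity changes by at most $\lfloor\ell/2\rfloor$ in absolute value. If a unit of capacity at $v$ costs $c(v)>0$, we may impose $\sum_v c(v)h(v)=0$ in place of $h(V)=0$. The second vertex $w$ still exists, and we get $0\le\sum_v c(v)(q'(v)-q(v))<\ell\max_v c(v)$. In both variants, each capacity changes by at most $\ell-1$.

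\section{Near-feasible College Admissions with Common Quotas}\label{sec:cacq}

Here there is no aggregate bound, but the students' capacities must stay equal to $1$. The count below is the one underlying Cs\'aji's proof; see also \citet{doerr2007} on rounding with disjoint hard constraints.

\begin{theorem}[\citealp{csaji2025}]
Suppose that each college in an instance of \cacq\ lies in at most $\ell$ of the sets $C_j$. Then some matching is stable for quotas $q'$ with $|q'(C_j)-q(C_j)|\le2\ell-1$ for all $j$. It can be computed in polynomial time from a rational stable fractional matching of the hypergraph defined below.
\end{theorem}

\begin{proof}
Take as vertices the students, with capacity $1$, and the sets $C_j$, with their quotas. An acceptable pair $(s,c)$ becomes the edge consisting of $s$ and all $C_j\ni c$. Students rank edges by their colleges, and sets rank edges by their students. For any quotas, the two instances have the same integral matchings and the same blocking pairs. By Lemmas~\ref{lem:fractional} and~\ref{lem:stable} and integrality, it suffices to prove the following: every $x\in\mathbb{R}^{\EE^+}$ with $x(s)=1$ for all students $s$ has a rounding $y$ with $y(s)=1$ for all $s$ and $|y(C_j)-x(C_j)|<2\ell$ for all $j$.

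Define $F$, $k$ and $d$ as in Lemma~\ref{lem:round}, and use induction on $k$. If $k=0$, take $y=x$. Otherwise, let $P$ consist of the students with $d(s)>0$ and the sets with $d(C_j)>2\ell$. A student in $P$ has $d(s)\ge2$, because her load is an integer. Each edge contains at most one student and at most $\ell$ sets, so
\[
|P|\le\frac{k}{2}+\frac{k\ell}{2\ell+1}<k.
\]
Hence some $h\ne0$, zero outside $F$, has $h(u)=0$ for all $u\in P$. Move along $h$ until a coordinate in $F$ becomes integral. This preserves the loads of all students and of all sets in $P$, so induction gives a rounding of $x$ that meets their requirements. Every other set has $d(C_j)\le2\ell$ and meets its requirement under any rounding. The running time is bounded as in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

We have derived the near-feasibility theorem for stable hypergraph matchings from two facts. Once unused capacity is recorded, every rounding of a stable fractional matching is stable for its own loads. Moreover, a step that preserves the total load and the loads of the $k-2$ vertices of largest fractional degree affects only vertices with at most $\ell$ fractional edges.

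Since Lemma~\ref{lem:stable} accepts any rounding, the recent $O(\sqrt{\ell})$ bound for the Beck--Fiala problem \citep{guo2026} is the natural tool for improving the individual bound when $\ell$ is large. It would be interesting to determine the best possible bounds for the small values of $\ell$ that occur in applications.

\end{document}
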